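# Partition planar graphs of large maximum degree into independent sets and 2-packings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k_\ell(\Delta)$ be the least $k$ such that the vertices of every planar graph of maximum degree at most $\Delta$ can be split into $\ell$ independent sets and $k$ 2-packings. Wegner's conjecture concerns $k_0(\Delta)$, which is now known for large $\Delta$, and the Four Color Theorem says that $k_4(\Delta)=0$. Liu and Wang showed that $k_1(3)=5$.

We determine the growth of all three intermediate functions:
$$k_1(\Delta)=\tfrac54\Delta+O(1),\qquad k_2(\Delta)=\tfrac34\Delta+o(\Delta),\qquad k_3(\Delta)=\tfrac12\Delta+o(\Delta).$$
We also determine the chromatic number of the square of each individual planar graph up to an absolute additive constant: it exceeds the fractional chromatic number by $O(1)$. The same holds for all induced subgraphs of squares of $K_{3,t}$-minor-free graphs.

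*Keywords:* packing coloring, square coloring, planar graphs, Wegner's conjecture, edge-coloring.

## 1. Introduction

A set of vertices is an *$i$-packing* if any two of its members are at distance more than $i$. A graph is *packing $(1^\ell,2^k)$-colorable* if its vertex set is a union of $\ell$ independent sets and $k$ 2-packings. The case $k=0$ is proper coloring. The case $\ell=0$ is proper coloring of the *square* $G^2$, in which two vertices are adjacent when their distance in $G$ is one or two. We write $k_\ell(\Delta)$ for the least $k$ such that all planar graphs of maximum degree at most $\Delta$ are packing $(1^\ell,2^k)$-colorable.

The Four Color Theorem [4] gives $k_\ell(\Delta)=0$ for $\ell\ge4$. At the other end, Wegner [22] conjectured that $k_0(3)=7$ and that $k_0(\Delta)=\lfloor3\Delta/2\rfloor+1$ for $\Delta\ge8$. The first statement was proved by Thomassen [21] and by Hartke, Jahanbekam, and Thomas [10]. Towards the second, Molloy and Salavatipour [19] obtained the bound $\lceil5\Delta/3\rceil+78$, and Havet, van den Heuvel, McDiarmid, and Reed [11] obtained $(3/2+o(1))\Delta$; see also [3]. The case of large degree was settled recently.

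**Theorem 1 (Lu and Wang [18]).** *For all sufficiently large $\Delta$, $k_0(\Delta)=\lfloor3\Delta/2\rfloor+1$.*

Work on the intermediate colorings has concentrated on small degrees. Gastineau and Togni [9] studied them for subcubic graphs. Liu and Wang [16] proved that $k_1(3)=5$. Hou, Liu, and Wang [13] showed that the Petersen graph is the only connected subcubic graph without a packing $(1^2,2^2)$-coloring. Liu, Xu, and Zhang [17] proved that $6\le k_1(4)\le10$ and $4\le k_2(4)\le7$. Choi and Liu [7] showed that even $k_3(\Delta)$ is unbounded, and Delépine [8] considered hardness and extremal questions. For large $\Delta$, we know of no earlier upper bound with leading coefficient below $3/2$. These results lead to the following analogue of Wegner's problem.

**Question 2.** *How fast do $k_1(\Delta)$, $k_2(\Delta)$, and $k_3(\Delta)$ grow?*

Graphs are finite and simple, while multigraphs may have parallel edges but no loops. We write $N(v)$ for the neighborhood of $v$ in $G$, and $L(M)$ for the line graph of a multigraph $M$. The symbols $\chi_f$, $\omega$, and $\chi'$ denote the fractional chromatic number, the clique number, and the chromatic index. In $G^2[X]$, distances are measured in $G$.

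## 2. Main results and sharpness examples

Our first result answers Question 2.

**Theorem 3.** *We have*
$$k_1(\Delta)=\tfrac54\Delta+O(1),\qquad k_2(\Delta)=\tfrac34\Delta+O(\Delta^{6/7}),\qquad k_3(\Delta)=\tfrac12\Delta+O(\Delta^{6/7}).$$

Once the independent sets are chosen, the remaining set $X$ needs exactly $\chi(G^2[X])$ 2-packings. Our second result evaluates this number. For $U\subseteq V(G)$, let $n_X(U)$ count the vertices of $X$ with at least two neighbors in $U$. Put
$$\rho(G,X)=\max\left\{\max_{v\in V(G)}|N(v)\cap X|,\ \max_{|U|\ge3\text{ odd}}\frac{2n_X(U)}{|U|-1}\right\}.$$

**Theorem 4.** *For each $t\ge3$ there is a constant $C_t$ such that every $K_{3,t}$-minor-free graph $G$ and every $X\subseteq V(G)$ satisfy*
$$\rho(G,X)\le\chi_f(G^2[X])\le\chi(G^2[X])\le\rho(G,X)+C_t.$$

This applies to planar graphs and to graphs on any fixed surface. Theorem 1 is exact for the worst planar graphs, whereas Theorem 4 is tight up to a constant for every graph in the class.

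For example, $2n_X(U)\le|U|\Delta$ for all $U$, and the vertices counted by $n_X(U)$ form a clique of $G^2$ when $|U|=3$. Hence every $K_{3,t}$-minor-free graph satisfies
$$\chi(G^2)\le\min\{\tfrac32\Delta,\ \tfrac54\omega(G^2)\}+C_t.$$

The following examples give the lower bounds in Theorem 3. Assume that $\Delta\ge12$. Let $T_m$ be obtained from a triangle by replacing each edge with $m$ paths of length two. Any two of its $3m$ *middle* vertices have a common neighbor. In a packing $(1^\ell,2^k)$-coloring, call a vertex *special* if it lies in none of the $\ell$ independent sets.

**Example 5.** *With $m=\lfloor\Delta/2\rfloor-1$, we have $k_1(\Delta)\ge\lfloor5m/2\rfloor$.*

*Proof.* Take $T_m$ with corners $a,b,c$, and join the middle vertices between $b$ and $c$ by a path. Call this graph $F$. If $a$ is not special, then at least $2m+\lfloor m/2\rfloor$ middle vertices of $F$ are special.

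Now take a new $T_m$ and identify each middle vertex with the vertex $a$ of its own copy of $F$. The resulting graph is planar and has maximum degree at most $\Delta$. If $k<\lfloor5m/2\rfloor$, then all $3m$ identified vertices are special. Thus $k\ge3m$, a contradiction. ∎

**Example 6.** *With $m=\lfloor\Delta/4\rfloor$, we have $k_2(\Delta)\ge3m$.*

*Proof.* On each side of $T_{2m}$, split the middle vertices into $m$ consecutive pairs. Join each pair by an edge and give it $\Delta-3$ new common neighbors. This graph is planar and has maximum degree $\Delta$. If some pair contains no special vertex, then its $\Delta-3\ge3m$ new neighbors are special. Otherwise at least $3m$ middle vertices are special. ∎

**Example 7.** *With $m=\lfloor\Delta/2\rfloor-1$, we have $k_3(\Delta)\ge m$.*

*Proof.* Take $m$ triangles $vx_iy_i$ sharing only $v$, and glue $m$ copies of $K_4$ along each edge $x_iy_i$. This graph is planar and has maximum degree at most $\Delta$. Every $K_4$ contains a special vertex. So if neither $x_i$ nor $y_i$ is special, then $x_i$ has $m$ special neighbors. If this happens for no $i$, then $v$ has $m$ special neighbors. ∎

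## 3. Edge-colorings with sparse extra conflicts

The idea of coloring a square by edge-coloring an auxiliary multigraph comes from [11]. There, and in [3, 18], it is combined with Kahn's probabilistic method for list edge-coloring [14]. We instead start with an optimal edge-coloring and rearrange its colors.

**Lemma 8.** *Let $q$ be a positive integer. Let $M$ be a multigraph with linearly ordered vertices such that, for every vertex $u$:*

- *(M1) $u$ has at most $q$ earlier neighbors;*
- *(M2) at most $q$ vertices $u'<u$ share with $u$ a neighbor $v>u$;*
- *(M3) at most $q$ neighbors $v>u$ of $u$ have two neighbors earlier than $u$.*

*Let $D$ be a graph with vertex set $E(M)$ that has an orientation with outdegrees at most $q$. Then $\chi(L(M)\cup D)\le\chi'(M)+C(q)$, where $C(q)$ depends only on $q$.*

*Proof.* For adjacent $u<v$, the *bundle* $B(u,v)$ is the set of edges joining them. We call $u$ the *top* and $v$ the *bottom* of this bundle and of its edges. The bundle is *minor* if $v$ has two neighbors earlier than $u$, and *major* otherwise. Each vertex is the bottom of at most two major bundles. If there are two, we call them *mates*.

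Two major bundles have the same *type* if they have the same top and either their mates have the same top or neither has a mate. Each minor bundle forms a type by itself and has no mate.

Fix a proper edge-coloring of $M$ with $\chi'(M)$ colors. Let $S(B)$ be the set of colors it uses on a bundle $B$. Put $F(B)=S(B')$ if $B$ has a mate $B'$, and $F(B)=\varnothing$ otherwise. Within one type, the sets $F(B)$ are pairwise disjoint. Set $b=2q+1$ and $r=2qb+2b$.

**Step 1: ordering the edges.** We choose a *tail* of $\min\{b,|B|\}$ edges in each bundle $B$, and order $E(M)$, so that:

- each tail is consecutive and follows the other edges of its bundle;
- each non-tail edge has at most $2q$ earlier $D$-neighbors;
- each tail has at most $2qb$ earlier $D$-neighbors in total.

Build the order backwards. The subgraph of $D$ induced by the unplaced edges has average degree at most $2q$. Partition these edges into units: each untouched bundle is a unit, and every other unplaced edge is a unit by itself. In this subgraph, some unit has average degree at most $2q$. If it is an untouched bundle $B$, let its $\min\{b,|B|\}$ edges of least degree be its tail, and put them in the last free positions. Otherwise put the single edge in the last free position.

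**Step 2: recoloring.** Designate one color of each $S(B)$ as *early*. Each type has a *pool*, which initially consists of the early colors of its bundles. Each vertex has a *reserve*, which initially consists of $r$ new colors, the same for all vertices.

Color the edges afresh in the chosen order. A non-tail edge of $B$ receives a color of $S(B)$ that is not its early color, has not been used on $B$, and is absent from its earlier $D$-neighbors. The first two conditions leave at least $b>2q$ colors, so this is possible.

Suppose we reach the tail of $B$, and let $j$ be its size. Exactly $j-1$ non-early colors of $S(B)$ remain unused on $B$. Add them to the pool of its type as *late* colors. Call a color *blocked* if it already appears on a $D$-neighbor of the tail or on the tail of the mate of $B$. At most $r-b$ colors are blocked. Give the tail $j$ distinct unblocked colors by the first applicable rule.

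**(i)** If the pool has at least $r$ late colors outside $F(B)$, take $j$ of them.

**(ii)** If the pool has at least $r$ early colors outside $F(B)$, take $j$ of them.

**(iii)** Otherwise say that $B$ *fails*. Take $j$ colors from the reserve of its top, and then move $j$ colors from the pool to that reserve.

Colors that are taken leave the pool or reserve. If a type has $n$ bundles, then its pool has $n-i$ colors after its $i$th tail. In particular, rule (iii) can always be carried out.

The new coloring is proper on $D$. Edges with the same top $u$ receive distinct colors, each of which is new or was originally used on an edge with top $u$.

**Step 3: few bundles of each type fail.** Fix a type with $n$ bundles, and call the coloring of one of its tails a *round*. Since the sets $F(B)$ are disjoint, the following holds.

$(*)$ If $2r$ colors stay in the pool throughout a sequence of rounds, then in all but at most one of those rounds, at least $r$ of them lie outside $F(B)$.

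Let $w$ be the number of late colors in the pool. A round removes at most $b$ colors and increases $w$ by at most $b-1$. A round using rule (i) decreases $w$ by one.

Divide the rounds into consecutive runs of $b$, the last possibly shorter. If $w\ge2r+b^2$ at the start of a full run, then $2r$ late colors survive the run. By $(*)$, at least $b-1$ of its rounds use rule (i), so $w$ does not increase over the run. Hence $w\le2r+2b^2$ at the start of every run, and $w\le w_0:=2r+3b^2$ after every round.

If $n>w_0+2r$, then after round $n-w_0-2r$ the pool has at least $2r$ early colors. These have been there from the beginning, so by $(*)$ at most one bundle has failed so far. Thus in every case at most $f:=w_0+2r+1$ bundles of the type fail.

**Step 4: the remaining conflicts.** Call an edge $y\in B(u,v)$ *bad* if it has the same color as an adjacent edge $z$ with top $u'<u$. Every remaining conflict involves a bad edge. We count the bad edges with top $u$.

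*Case 1: $z\in B(u',u)$.* The color of $y$ is not in $S(B(u',u))$, so $z$ is a tail edge. By (M1) there are at most $qb$ such edges $z$, and each accounts for at most one $y$.

*Case 2: $z\in B(u',v)$.* At least one of $y,z$ is a tail edge. So by (M1), $B(u,v)$ contains at most $qb$ such edges $y$. By (M3), at most $q$ bundles with top $u$ are minor. If $B(u,v)$ is major, then $B(u',v)$ is its mate, and one of the two must have failed. By (M2) there are at most $q$ choices for $u'$. Each determines the types of both bundles, and therefore leaves at most $2f$ choices for $v$.

Thus the number of bad edges with a given top is bounded in terms of $q$. By (M1), so is the number incident with a given vertex. Since every subgraph of $D$ has average degree at most $2q$, the bad edges induce a subgraph of $L(M)\cup D$ of bounded degeneracy. We recolor them with a bounded number of further colors. ∎

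## 4. Proof of Theorem 4

We use two known results. The first is the Goldberg–Seymour conjecture.

**Theorem 9 (Chen, Jing, and Zang [6]).** *Every multigraph $M$ satisfies $\chi'(M)\le\max\{\Delta(M)+1,\lceil\Gamma(M)\rceil\}$, where $\Gamma(M)$ is the maximum of $2|E(M[U])|/(|U|-1)$ over vertex sets $U$ of odd size at least three.*

Given a linear order of $V(G)$, let $R(x)$ be the set of vertices $y$ for which there is an $x$–$y$ path of length at most four whose earliest vertex is $y$. Using walks in place of paths gives the same set. The second result bounds the weak 4-coloring number. Such orders were applied to graph powers in [15].

**Theorem 10 (van den Heuvel et al. [12]).** *For each $t$ there is $\kappa$ such that every $K_{3,t}$-minor-free graph has a vertex order with $|R(x)|\le\kappa$ for all $x$.*

*Proof of Theorem 4.* Each set $N(v)\cap X$ is a clique of $G^2$. The members of a 2-packing have disjoint neighborhoods, so for odd $|U|$ at most $(|U|-1)/2$ of them are counted by $n_X(U)$. This proves $\rho(G,X)\le\chi_f(G^2[X])$.

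For the upper bound, order $V(G)$ as in Theorem 10. For $x\in X$, let $e(x)$ consist of the first two neighbors of $x$ among those preceding $x$. If there are fewer than two, complete $e(x)$ with new vertices private to $x$, placed after $V(G)$. Let $M$ be the multigraph with one edge $e(x)$ for each $x\in X$, and identify $E(M)$ with $X$.

Apply Theorem 9 to the edges with both ends in $V(G)$. Every other edge has an end of degree one and can then be colored greedily. This gives $\chi'(M)\le\rho(G,X)+1$.

We check the hypotheses of Lemma 8. They are trivial at new vertices. For $u\in V(G)$, the vertices counted in (M1) and (M2) belong to $R(u)$.

For (M3), there are at most $\kappa^2$ choices for the two earlier neighbors $u_1,u_2$. Suppose that $5t$ vertices $v>u$ are adjacent in $M$ to all of $u_1,u_2,u$. For each such $v$, choose three vertices of $X$ representing these edges. Say that $v$ *points to* $v'$ if $v'$ is one of these three. Each of the $5t$ vertices points to at most three others and is pointed to by at most one. So we can select $t$ of them with none pointing to another. This gives a subdivision of $K_{3,t}$ in $G$, a contradiction. Hence (M3) holds with the bound $5t\kappa^2$.

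Let $D$ consist of the edges of $G^2[X]$ that are not in $L(M)$, and let $xy\in E(D)$. If one of $x,y$ lies in the $R$-set of the other, orient $xy$ towards its earlier end. Otherwise $x$ and $y$ have a common neighbor $h$ preceding both. As $e(x)\cap e(y)=\varnothing$, we may assume that $h\notin e(y)$. Orient the edge from $x$ to $y$.

In this last case $y$ has two neighbors earlier than $h$, and both lie in $R(h)$. Given $x$, there are at most $\kappa$ choices for $h$, at most $\kappa^2$ for these two neighbors, and then fewer than $t$ for $y$. So all outdegrees are at most $\kappa+t\kappa^3$, and Lemma 8 completes the proof. ∎

## 5. Reducible configurations

For $\ell=2,3$ we will cut a planar graph into outerplanar blocks, each lying in the neighborhoods of at most two vertices. We use the following facts.

- **(T1)** For some absolute constant $\beta\ge1$, a planar graph with a dominating set of size $h\ge1$ has treewidth at most $\beta\sqrt h-1$ [1].
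- **(T2)** Let $A$ be a vertex set in a graph of treewidth at most $w$. After deleting at most $w+1$ vertices, the rest can be split into two parts with no edge between them, each containing at most $2|A|/3$ vertices of $A$ [20].
- **(T3)** In a graph of treewidth at most $w$, a family of connected subgraphs without $j+1$ disjoint members can be met by at most $(w+1)j$ vertices [20].

A set of vertices in a planar graph that lie outside one connected set, and all have a neighbor in it, induces an outerplanar graph. Outerplanar graphs are 3-colorable and have treewidth at most two.

The next lemma follows the idea of region and protrusion decompositions [2, 5].

**Lemma 11.** *There is a constant $K$ with the following property. If $H$ is a nonempty dominating set of a planar graph $J$, then there are $c\in H$ and $Z\subseteq V(J)$, with $c\in Z$ and $|Z|\le K$, such that every component of $J-Z$ adjacent to $c$ is disjoint from $H$ and has at most one neighbor in $H\setminus\{c\}$.*

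*Proof.* Put $\lambda=50\beta$. For $W\subseteq V(J)$, let $\partial W$ be the set of its neighbors outside $W$. Choose $W$ such that $h=|H\cap W|\ge1$ and $|\partial W|\le\lambda\sqrt h$, with $h$ minimum. Such a set exists, as $V(J)$ qualifies. The set $Z_0=(H\cap W)\cup\partial W$ dominates $J[W\cup\partial W]$.

Suppose that $h\ge\lambda^2$, so $|Z_0|\le2h$. Apply (T1) and (T2) to $J[W\cup\partial W]$ with $A=H\cap W$. We obtain a separator of size at most $\beta\sqrt{2h}\le h/30$. Let $W_1,W_2$ be the intersections of the two parts with $W$. Then
$$0.3h\le|H\cap W_i|\le2h/3\quad(i=1,2),\qquad|\partial W_1|+|\partial W_2|\le(\lambda+3\beta)\sqrt h.$$
For some $i$ we have $|\partial W_i|\le0.53\lambda\sqrt h\le\lambda\sqrt{0.3h}$, contrary to minimality.

Thus $|Z_0|<2\lambda^2$, and $J[W]$ has bounded treewidth by (T1). Since $J$ has no $K_{3,3}$-minor, at most two disjoint connected subgraphs of $J[W\setminus H]$ are adjacent to any three given vertices of $Z_0$. By (T3), a set $Z_1$ of bounded size meets every connected subgraph of $J[W\setminus H]$ with three neighbors in $Z_0$. Take $Z=Z_0\cup Z_1$ and any $c\in H\cap W$. ∎

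Let $G$ be planar with maximum degree at most $\Delta$, where $\Delta$ is large. Put
$$\varepsilon=\Delta^{-1/7},\qquad s=\lceil\varepsilon^{-3}\rceil.$$
Then $s^2=O(\varepsilon\Delta)$. From now on, all implicit constants are absolute.

We maintain a planar graph $J$ on a subset of $V(G)$, and a set $H\subseteq V(J)$ of *active* vertices. The graph $J$ contains all edges of $G[V(J)]$, called *real*, and some *virtual* edges. An edge may be of both kinds. Every inactive vertex of $J$ will have an active real neighbor.

Initially $J=G$ and $H=V(G)$. A vertex removed from $J$ is either placed in a *block* or *discarded*. While $H\ne\varnothing$, take $c$ and $Z$ from Lemma 11 and carry out the following *reduction at $c$*.

**Step 1: separating the pairs.** For $a\in(H\cap Z)\setminus\{c\}$, let $Y_a$ be the union of the components of $J-Z$ adjacent to both $a$ and $c$. We consider only those $a$ with $Y_a\ne\varnothing$.

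Every vertex of $Y_a$ is a real neighbor of $a$ or $c$. Hence $J$ has an $a$–$c$ path whose interior consists of one or two vertices of $Y_a$. The rest of $Y_a$ induces an outerplanar graph. For each $z\in Z\setminus\{a,c\}$, this graph has at most two disjoint connected subgraphs adjacent to all of $a,c,z$. By (T3), there is a set $Z_a\subseteq Y_a$ of size at most $6K+2$, containing the interior of the path, such that no component of $J[Y_a\setminus Z_a]$ is adjacent to $a$, to $c$, and to a third vertex of $Z$.

Let $Q_a$ be the union of the components of $J[Y_a\setminus Z_a]$ with no neighbor in $Z\setminus\{a,c\}$. Put $n_a=|N(a)\cap Q_a|$.

**Step 2: pair blocks.** For each $a$ with $n_a\ge s$, discard $Z_a$, remove $Q_a$, and add a virtual edge $ac$ with *upper end* $a$ and *lower end* $c$. The path through $Z_a$ shows that $J$ stays planar, and that the graph on $Q_a\cup\{a,c\}$ is planar together with $ac$. Call $ac$ *heavy* if $n_a\ge\varepsilon^2\Delta$, and *light* otherwise.

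Discard from $Q_a$ the virtual neighbors of $a$ and the vertices joined to $c$ by a heavy edge. If $ac$ is heavy, also discard from $Q_a$ all other virtual neighbors of $c$.

Each light edge $uv$ with upper end $u$ receives a weight $\mu(u,v)$ when it is created, as specified below. All other values of $\mu$ are zero, and $\sum_v\mu(u,v)\le\Delta$ for every $u$. Since $|Q_a|\le2\Delta$, (T3) lets us discard $O(1/\varepsilon)$ more vertices so that each remaining component $P$ of $Q_a$ satisfies
$$|P|\le\varepsilon\Delta,\qquad\sum_{v\in P}\mu(c,v)\le\varepsilon\Delta.\tag{1}$$

What remains of $Q_a$ is a *pair block* with *upper owner* $a$ and *lower owner* $c$. It is heavy or light according as $ac$ is. If it is light, let $\mu(a,c)$ be the number of its vertices in $N(a)\cap N(c)$.

**Step 3: the single block.** Let
$$B=Z\cup\bigcup_{a:\,n_a<s}\bigl(Z_a\cup(N(a)\cap Q_a)\bigr),$$
so $|B|=O(s)$. Let $S$ be the set of remaining real neighbors of $c$ outside $B$.

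The vertices of $S$ are inactive, their only active real neighbor is $c$, and their remaining neighbors in $J$ lie in $S\cup B$. To see this, note that a vertex of $S$ lies in one of the following sets:

- a component of $J-Z$ whose only active neighbor is $c$;
- a component of $J[Y_a\setminus Z_a]$ that is not adjacent to $a$;
- a set $Q_a$ with $n_a<s$.

In each of these sets, every vertex outside $B$ has $c$ as its unique active real neighbor, and so belongs to $S$. The remaining neighbors of the set lie in $B$.

Remove $S$. Now $c$ has only $O(s)$ real neighbors in $J$. The same was true of each inactive vertex after its own reduction. Discard from $S$ every vertex that has

- a real neighbor in $B\setminus\{c\}$,
- a heavy edge to $B$, or
- a virtual edge whose lower end is in $B$.

Every vertex is the lower end of at most $K$ virtual edges and the upper end of at most $\varepsilon^{-2}$ heavy edges. So we have discarded $O(s^2)$ vertices of $S$. By (T3), we can discard $O(s/\varepsilon)$ more so that all remaining components of $S$ have at most $\varepsilon\Delta/s$ vertices. What remains is a *single block* with *owner* $c$ and *boundary* $B$.

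**Step 4.** Make $c$ inactive, and discard all inactive vertices that have no active real neighbor.

The process ends with $J$ empty. Each block keeps the real and virtual edges it had in $J$, and its components are called *pieces*. A neighbor of $v$ in $G$ is *lost for $v$* if it lies in no block owned by $v$.

**Lemma 12.** *The blocks have the following properties.*

1. *Each vertex has $O(\varepsilon\Delta)$ lost neighbors.*
2. *If neither end of a real edge is discarded, then its ends lie in the same piece or one owns the block of the other.*
3. *If neither end of a heavy edge is discarded, then its ends lie in the same piece.*
4. *Let $uv$ be a light edge with upper end $u$ and with neither end discarded. Then $v$ lies in the same piece as $u$, in a light block with lower owner $u$, or in a single block whose boundary contains $u$.*

*Proof.* Over the whole process, a vertex $v$ is the upper end of at most $\Delta/s\le\varepsilon^3\Delta$ virtual edges. So it has $O(\varepsilon^3\Delta)$ virtual neighbors in total.

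Before its own reduction, $v$ loses neighbors only in Step 2, in the role of $a$. There it loses its own virtual neighbors, $O(\varepsilon^{-2})$ vertices per block, and a further $O(\varepsilon^3\Delta)$ per heavy block. The total is $O(\varepsilon\Delta)$. Steps 2 and 3 of its own reduction discard $O(\varepsilon^3\Delta+s^2)$ vertices and leave it with $O(s)$ real neighbors. This proves part 1.

For the other parts, consider an end of the edge that is removed no later than the other. If the ends are not in the same piece, then the other end is an owner of its pair block or lies in the boundary of its single block. The discarding rules now give parts 2 and 3. They also give part 4 when $v$ is removed first.

Finally, suppose in part 4 that $u$ is removed first. Then $v$ is already inactive, so it does not own the block of $u$. It is not in the boundary either, since otherwise Step 3 would discard $u$. ∎

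We will turn random choices on the pieces into deterministic ones by a standard argument from linear programming.

**Lemma 13.** *Suppose each of $n$ pieces has a probability distribution on a finite set of outcomes. Consider $r$ statistics, each of which is a sum over the pieces of a function of the outcome on that piece. We can change the distributions, without enlarging their supports or changing the $r$ expectations, so that all but at most $r$ pieces have a fixed outcome.*

*Proof.* The admissible families of distributions form a nonempty polytope defined by nonnegativity and $n+r$ equations. An extreme point has at most $n+r$ nonzero coordinates, and every piece uses at least one. ∎

## 6. Proof of Theorem 3

The lower bounds are Examples 5–7. Let $G$ be planar with maximum degree at most $\Delta$. By Theorem 4, it suffices to find a partial proper $\ell$-coloring whose uncolored set $X$ has suitably small $\rho(G,X)$.

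### 6.1. One independent set

Call two vertices *linked* if they have at least five common neighbors.

**Claim 14.** *There is an independent set $I$ with no two linked vertices such that the following holds. If $b,c\notin I$ are linked and have $m$ common neighbors, then at least $m/2-O(1)$ of these belong to $I$.*

*Proof.* Fix a plane embedding of $G$ and an order as in Theorem 10. The common neighbors of a linked pair $b,c$ are cyclically ordered by the embedding of the corresponding $K_{2,m}$. A path in $G-\{b,c\}$ can pass from one of them to another, without meeting a third, only if they are consecutive. This has two consequences.

(a) Each vertex of $G-\{b,c\}$ is within distance three, in that graph, of at most seven common neighbors of $b,c$.

(b) If two common neighbors $x,x'$ of $b,c$ are adjacent or linked, then they are consecutive. Indeed, at most two vertices are adjacent to all of $x,b,c$. So if $x,x'$ are linked, they have a common neighbor outside the $K_{2,m}$.

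Start with $I=\varnothing$, and process the linked pairs $b<c$ in nondecreasing order of $c$. If $b$ or $c$ is in $I$, do nothing. Otherwise let $L$ be the set of common neighbors that are neither adjacent nor linked to a vertex of $I$. Choose at least $(|L|-1)/2$ members of $L$, no two consecutive, and include them in $I$. By (b), $I$ still has no adjacent or linked pair.

It remains to show that $|L|\ge m-7\kappa$. Let $x$ be a common neighbor that is adjacent or linked to some $z\in I$. Since $z$ was chosen for an earlier pair, it has a neighbor $h<c$ with $h\ne b$. So $G-\{b,c\}$ has a walk of length at most three from $x$ through $z$ to $h$. Its earliest vertex belongs to $R(c)$. By (a), there are at most $7\kappa$ choices for $x$. ∎

Let $X=V(G)\setminus I$. In the definition of $\rho(G,X)$, neighborhoods contribute at most $\Delta$, and sets with $|U|\ge5$ contribute at most $5\Delta/4$.

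Let $U=\{a,b,c\}$, and write $m_{ab},m_{ac},m_{bc}$ for the numbers of common neighbors. Any two of these numbers sum to at most $\Delta+2$. If some pair in $U$ is not linked, then $n_X(U)\le\Delta+4$. Otherwise we may assume that $b,c\notin I$, and Claim 14 gives
$$\begin{aligned}n_X(U)&\le m_{ab}+m_{ac}+\tfrac12m_{bc}+O(1)\\&=\tfrac34(m_{ab}+m_{ac})+\tfrac14(m_{ab}+m_{bc})+\tfrac14(m_{ac}+m_{bc})+O(1)\\&\le\tfrac54\Delta+O(1).\end{aligned}$$
Hence $k_1(\Delta)\le5\Delta/4+O(1)$.

### 6.2. Two or three independent sets

Take the blocks from Section 5 and leave all discarded vertices uncolored. We treat the blocks in the reverse order of their removal. When we reach a block, it has therefore been decided whether and how its owners are colored.

Each partial coloring of a block will be proper on the real and virtual edges inside it, and on the real edges to its owners. By Lemma 12(2), these colorings combine to a partial proper coloring of $G$.

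Every block is outerplanar, so it has a proper 3-coloring with classes $O_1,O_2,O_3$. Now consider a pair block with upper owner $a$ and lower owner $c$. By the Four Color Theorem, the block together with $a$, $c$, and the edge $ac$ has a proper coloring with classes $A\ni a$, $C\ni c$, $P_1$, and $P_2$. We restrict these classes to the block.

Let $m$, $p$, and $q$ count the vertices of the block that are adjacent in $G$ to both owners, only to $a$, and only to $c$, respectively. The $m$ common neighbors lie in $P_1\cup P_2$. Let $x_a,x_c,x_{ac}$ count the uncolored vertices of the block in $N(a)$, $N(c)$, and $N(a)\cap N(c)$. For any block and any vertex $u$, let $w_u$ be the sum of $\mu(u,v)$ over the colored vertices $v$ of the block.

We will specify a random partial coloring of each block and round it by Lemma 13. Outcomes on different pieces can be combined freely, since no edge joins two pieces of a block.

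- **Pair blocks.** Preserve the expectations of $x_a,x_c,x_{ac},w_c$. On each of the at most four unresolved pieces, choose an outcome minimizing $x_a$. Then $x_a$ is at most its expectation. By (1), the other three statistics are within $O(\varepsilon\Delta)$ of theirs.
- **Single blocks.** Preserve the expected number of uncolored vertices, and the expectation of $w_u$ for each $u$ in the boundary. Leave the $O(s)$ unresolved pieces uncolored. Then each such $w_u$ is at most its expectation, and the number of uncolored vertices exceeds its expectation by $O(\varepsilon\Delta)$.

Each vertex owns one single block and is the lower owner of at most $K$ pair blocks. Charging the errors to these owners gives a total rounding error of $O(\varepsilon\Delta)$ per vertex.

**Claim 15.** *There is a partial proper 2-coloring such that $|N(v)\cap X|\le3\Delta/4+O(\varepsilon\Delta)$ for every $v$, and every heavy block satisfies*
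$$x_{ac}\le\frac{(m+p)+(m+q)}4+O(\varepsilon\Delta).\tag{2}$$

*Proof.* In each piece we color only an independent set. By Lemma 12(3), at most one owner of a heavy block is then colored. Each selected vertex receives a color absent from the owners adjacent to it in $G$. In all four cases below, such a color exists.

**Case 1:** The block is single. Select one of $O_1,O_2,O_3,\varnothing$ uniformly.

**Case 2:** The block is heavy. If $p+q\ge2m/3$, select one of $O_1,O_2,O_3$ uniformly. Otherwise select one of $P_1,P_2$ uniformly; note that then $p,q<m$. Either way,
$$\mathbb E x_a\le\tfrac34(m+p),\qquad\mathbb E x_c\le\tfrac34(m+q),\qquad\mathbb E x_{ac}\le\tfrac14(2m+p+q).$$
This gives (2).

**Case 3:** The block is light and $c$ is uncolored. Select one of $O_1,O_2,O_3$ uniformly.

**Case 4:** The block is light and $c$ is colored. Select one of $O_1,O_2,O_3,\varnothing$ uniformly. If $a$ is also colored, omit the common neighbors from the selection.

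Fix a vertex $v$. By Lemma 12(1), it suffices to show that at least a quarter of its neighbors in the blocks it owns are colored, up to an error of $O(\varepsilon\Delta)$. This holds for its single block and for its heavy blocks. It also holds for the at most $K$ light blocks with lower owner $v$, since these have $m<\varepsilon^2\Delta$.

Consider the light blocks with upper owner $v$. If $v$ is uncolored, each of their vertices is selected with probability at least $1/4$, and we are done. Suppose that $v$ is colored. Then no virtual neighbor of $v$ in its own piece is colored. By Lemma 12(4), Cases 1 and 4, and the rounding of $w_v$,
$$\sum_{c\text{ colored}}\mu(v,c)\le\frac14\sum_c\mu(v,c)+O(\varepsilon\Delta).$$
Write $m_c=\mu(v,c)$ and $p_c$ for the parameters of the light block with upper owner $v$ and lower owner $c$. The number of colored neighbors of $v$ in these blocks is at least
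$$\sum_{c\text{ uncolored}}\frac{m_c+p_c}3+\sum_{c\text{ colored}}\frac{p_c}4\ \ge\ \frac14\sum_c(m_c+p_c)-O(\varepsilon\Delta).\qquad∎$$

**Claim 16.** *There is a partial proper 3-coloring such that $|N(v)\cap X|\le\Delta/2+O(\varepsilon\Delta)$ for every $v$, and the heavy edges with both ends colored form a bipartite graph. Moreover, every pair block satisfies*
$$x_{ac}\le\theta\min\{m+p,m+q\}+O(\varepsilon\Delta),\tag{3}$$
*where $\theta=1/2$ if both owners are colored, and $\theta=1/4$ otherwise.*

*Proof.* We use at most two colors on each piece, so the bipartiteness follows from Lemma 12(3).

In a single block, choose two of $O_1,O_2,O_3$ uniformly and give them distinct colors absent from the owner. For a pair block there are two cases.

**Case 1:** The owners have two distinct colors. Choose one of $A,C$ uniformly, and give it the color of $a$ or $c$, respectively. Choose one of $P_1,P_2$ uniformly, and give it the third color. Every vertex is colored with probability $1/2$, so $\mathbb E x_{ac}=m/2$.

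**Case 2:** Two colors are absent from the owners. We give these colors to two classes, chosen as follows.

If $p,q\ge m/3$, choose two of $O_1,O_2,O_3$ uniformly. Then $\mathbb E x_{ac}=m/3\le\min\{m+p,m+q\}/4$.

Otherwise assume that $p<m/3$; the case $q<m/3$ is symmetric. Color only vertices of $N(c)$, all of which lie in $A\cup P_1\cup P_2$. Omit $A$, $P_1$, or $P_2$ with probabilities $1/2$, $1/4$, and $1/4$, and use the other two classes. Then
$$\mathbb E x_{ac}=\tfrac14m,\qquad\mathbb E x_a=\tfrac14m+p\le\tfrac12(m+p),\qquad\mathbb E x_c\le\tfrac12(m+q).$$

In every block, at most half of the neighbors of each owner are uncolored in expectation. Rounding and Lemma 12(1) give the claim. ∎

It remains to bound the contribution of an odd set $U$ to $\rho(G,X)$. If $|U|\ge1/\varepsilon$, then $2n_X(U)\le\sum_{u\in U}|N(u)\cap X|$ shows that this contribution is at most $\max_v|N(v)\cap X|+O(\varepsilon\Delta)$.

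Suppose that $3\le|U|<1/\varepsilon$. A vertex counted by $n_X(U)$ is either lost for a member of $U$ or lies in a pair block with both owners in $U$. The light blocks contribute at most $|U|^2\varepsilon^2\Delta\le\varepsilon\Delta|U|$. Hence
$$n_X(U)\le\sum_{\substack{ac\text{ heavy}\\a,c\in U}}x_{ac}+O(\varepsilon\Delta|U|).\tag{4}$$
This sum has at most $K|U|$ terms. Also, the blocks are disjoint, so each owner has at most $\Delta$ neighbors in all of its blocks together.

For $\ell=2$, inequalities (2) and (4) give $n_X(U)\le|U|\Delta/4+O(\varepsilon\Delta|U|)$. Since $|U|/(|U|-1)\le3/2$, we obtain $\rho(G,X)\le3\Delta/4+O(\varepsilon\Delta)$.

For $\ell=3$, first suppose that $U$ contains an uncolored vertex $b$. Up to the error in (3), we can distribute each term of (4) among the owners other than $b$, so that each receives at most a quarter of its number of neighbors in the block.

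If instead all of $U$ is colored, then its heavy edges form a bipartite graph, whose smaller side has at most $(|U|-1)/2$ vertices. Assign each term to the owner on that side. Up to the error in (3), this owner receives at most half of its number of neighbors in the block.

In both cases,
$$n_X(U)\le\tfrac14(|U|-1)\Delta+O(\varepsilon\Delta|U|),$$
so $\rho(G,X)\le\Delta/2+O(\varepsilon\Delta)$. As $\varepsilon\Delta=\Delta^{6/7}$, Theorem 4 now gives Theorem 3. ∎

## 7. Concluding Remarks

Our constants are large, so the results do not improve the known bounds for $\Delta=3$ or $\Delta=4$. For $\ell=2,3$, a sublinear gap remains between the upper bounds and Examples 6 and 7.

**Question 17.** *Is it true that $k_2(\Delta)=3\Delta/4+O(1)$ and $k_3(\Delta)=\Delta/2+O(1)$?*

The exclusion of $K_{3,t}$ is what allows us to represent vertices by edges of a multigraph. We do not know whether the comparison with the fractional chromatic number requires it.

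**Question 18.** *Is $\chi(G^2)-\chi_f(G^2)$ bounded on every proper minor-closed class?*

## References

1. J. Alber, H. L. Bodlaender, H. Fernau, T. Kloks, and R. Niedermeier, Fixed parameter algorithms for dominating set and related problems on planar graphs, *Algorithmica* 33 (2002).
2. J. Alber, M. R. Fellows, and R. Niedermeier, Polynomial-time data reduction for dominating set, *J. ACM* 51 (2004).
3. O. Amini, L. Esperet, and J. van den Heuvel, A unified approach to distance-two colouring of graphs on surfaces, *Combinatorica* 33 (2013).
4. K. Appel and W. Haken, Every planar map is four colorable, Parts I and II (Part II with J. Koch), *Illinois J. Math.* 21 (1977).
5. H. L. Bodlaender, F. V. Fomin, D. Lokshtanov, E. Penninkx, S. Saurabh, and D. M. Thilikos, (Meta) kernelization, *J. ACM* 63 (2016).
6. G. Chen, G. Jing, and W. Zang, Proof of the Goldberg–Seymour conjecture on edge-colorings of multigraphs, *J. Comb. Optim.* (2025); arXiv:1901.10316.
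7. I. Choi and X. Liu, Between proper and square colorings of sparse graphs, arXiv:2509.03080.
8. T. Delépine, Between proper and square coloring of planar graphs, hardness and extremal graphs, arXiv:2602.13037.
9. N. Gastineau and O. Togni, $S$-packing colorings of cubic graphs, *Discrete Math.* 339 (2016).
10. S. G. Hartke, S. Jahanbekam, and B. Thomas, The chromatic number of the square of subcubic planar graphs, arXiv:1604.06504.
11. F. Havet, J. van den Heuvel, C. McDiarmid, and B. Reed, List colouring squares of planar graphs, arXiv:0807.3233.
12. J. van den Heuvel, P. Ossona de Mendez, D. Quiroz, R. Rabinovich, and S. Siebertz, On the generalised colouring numbers of graphs that exclude a fixed minor, *European J. Combin.* 66 (2017).
13. X. Hou, X. Liu, and X. Wang, Every connected subcubic graph except the Petersen graph is packing $(1,1,2,2)$-colorable, arXiv:2603.23434.
14. J. Kahn, Asymptotics of the list-chromatic index for multigraphs, *Random Structures Algorithms* 17 (2000).
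15. H. A. Kierstead, D. Yang, and J. Yi, On coloring numbers of graph powers, arXiv:1907.10962.
16. X. Liu and Y. Wang, Partition subcubic planar graphs into independent sets, arXiv:2408.12189.
17. X. Liu, Z. Xu, and X. Zhang, Between proper and square colorings of planar graphs with maximum degree at most four, arXiv:2604.01126.
18. Y. Lu and G. Wang, A proof of Wegner's conjecture for sufficiently large maximum degree, arXiv:2612.15150.
19. M. Molloy and M. R. Salavatipour, A bound on the chromatic number of the square of a planar graph, *J. Combin. Theory Ser. B* 94 (2005).
20. N. Robertson and P. D. Seymour, Graph minors II, *J. Algorithms* 7 (1986); Graph minors V, *J. Combin. Theory Ser. B* 41 (1986).
21. C. Thomassen, The square of a planar cubic graph is 7-colorable, *J. Combin. Theory Ser. B* 128 (2018).
22. G. Wegner, Graphs with given diameter and a coloring problem, Technical report, University of Dortmund, 1977.
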